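\documentclass{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\sO}{\mathcal O}
\newcommand{\eps}{\varepsilon}
\newcommand{\tv}{d_{TV}}
\newcommand{\Poi}{\mathrm{Poi}}
\newcommand{\wT}{\widetilde T}
\newcommand{\one}{\mathbf 1}

\begin{document}
\title{Genetic hitchhiking under recurrent mutation:\\ the critical sample sizes of the Yule approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
When a recurrently arising allele of selection strength $\alpha$ fixes, the ancestral partition of a sample at a linked neutral locus can be approximated by a marked Yule process with immigration. Hermisson and Pfaffelhuber (2008) bounded the total variation error by $\sO((\log\alpha)^{-2})$ for bounded sample size $n$. We treat all sample sizes. Their approximation is asymptotically correct if and only if $n=o((\log\alpha)^4)$, and we find the limiting error at the transition. If the marking stops at a slightly lower, explicit level, the error has the exact order
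$\min\{1,\ n^2\log\alpha/\alpha,\ (n\log\alpha)^{3/2}/\alpha\}$.
It then vanishes if and only if $n=o(\alpha^{2/3}/\log\alpha)$, and no other level extends this range.

\medskip\noindent
\emph{AMS subject classification.} 92D15, 60J80, 60J85.

\noindent
\emph{Keywords.} Selective sweep, large samples, Yule process, total variation, paintbox.
\end{abstract}

\section{Introduction}
A beneficial allele that spreads through a population carries along the neutral variants linked to it. This is the \emph{hitchhiking} effect of Maynard Smith and Haigh \cite{MSH}. If mutation produces the allele repeatedly, several origins may contribute to its fixation, which gives a \emph{soft sweep} \cite{PH}. In either case the effect on a sample of size $n$ is recorded by a random partition, in which two individuals share a block if their neutral genes find a common ancestor during the sweep.

Given the frequency path of the beneficial allele, the partition is generated by a structured coalescent \cite{KHL,BES}. Under strong selection its main features are decided early, while the allele multiplies like a branching process \cite{B}. Schweinsberg and Durrett \cite{SD} turned this into an approximation with error $\sO((\log N)^{-2})$ in a Moran model of size $2N$. Etheridge, Pfaffelhuber and Wakolbinger \cite{EPW} obtained the error $\sO((\log\alpha)^{-2})$ for a marked Yule tree in the diffusion model. Hermisson and Pfaffelhuber \cite[Theorem 1]{HP} proved the same bound under recurrent mutation, where the Yule process has immigration. Related work treats two neutral loci \cite{PS,BS} and deterministic substitutes for the frequency path \cite{EFMS}.

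To our knowledge, the published error bounds for these approximations all concern a fixed sample size. Both \cite[Remark 2.6]{EPW} and \cite[Remark 3.4]{HP} point out that accuracy is lost as the sample grows. Here we remove the restriction on $n$ from the theorem of \cite{HP}. After a correction of the level at which the marking stops, we obtain matching upper and lower bounds for every $n\ge2$ (Theorem \ref{T1}). We also find the exact range of the uncorrected approximation (Theorem \ref{T2}).

The Yule process omits about $n^2\log\alpha/\alpha$ coalescences. An argument showing that omitted events are unlikely therefore cannot go beyond $n\approx\sqrt{\alpha/\log\alpha}$. We show instead that each omitted event costs only about $(n/\log\alpha)^{-1/2}$ in total variation, because it is hidden by the fluctuations of the small recombinant families.

Section \ref{S:model} fixes the model and Section \ref{S:res} contains the results. Section \ref{S:key} provides the key lemmata, and the theorems are proved in Sections \ref{S:T1} and \ref{S:T2}.

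\section{The model}\label{S:model}
\subsection{Time-forward process}
We use the model of \cite{HP}. The beneficial allele $B$ arises from the wild type $b$ at scaled rate $\theta>0$, and its frequency solves
\[
dX=(\tfrac\theta2+\alpha X)(1-X)\,dt+\sqrt{X(1-X)}\,dW,\qquad X_0=0 .
\]
Let $T$ be the hitting time of $1$, let $T_0$ be the last zero of $X$, and put $T^*=T-T_0$. We set $X_t=0$ for $t<0$.

\subsection{Genealogies}
The neutral locus recombines with the selected one at rate $\rho$. Given $X$, we start $n$ lines in background $B$ at time $T$ and follow them into the past, with these rates per pair or per line:
\[
\begin{array}{c|c|c|c}
\text{merging in }B&\text{merging in }b&B\to b&b\to B\\\hline
\rule{0pt}{3ex}\frac1{X}&\frac1{1-X}&\big(\rho+\frac\theta{2X}\big)(1-X)&\rho X
\end{array}
\]
At time $T_0$ all lines are in $b$ \cite[Proposition 6.1]{HP}. We write $\xi$ for the partition of $\{1,\dots,n\}$ reached at that time and $\xi_{\ge}$ for the partition-valued process further into the past. As in \cite{HP}, we take $\rho=\gamma\alpha/\log\alpha$ with $\gamma$ and $\theta$ bounded. Throughout,
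\[
L=\log\alpha,\qquad r=\frac\rho\alpha=\frac\gamma L,\qquad m=1+rn,\qquad \delta=\frac{n^2L}{\alpha\sqrt m}.
\]
We use the normalisation $\tv(U,V)=\sup_{\mathcal A}|\PP[U\in\mathcal A]-\PP[V\in\mathcal A]|$.

\section{Results}\label{S:res}
\subsection{The Yule approximation for all sample sizes}
Consider a forest that begins with one line, in which lines split at rate $\alpha$ and new lines immigrate at rate $\alpha\theta$. We call the period with exactly $i$ lines \emph{epoch} $i$. Its length is $E_i/(\alpha(i+\theta))$, where the $E_i$ are independent standard exponential variables.

As in \cite[Definition 3.3]{EPW}, let the forest grow forever and sample $n$ lines from infinity. On passing back from epoch $i$ to epoch $i-1$, at most one event affects the ancestral lines of the sample. Independently of $(E_i)$,
\begin{equation}\label{eq:yule}
\text{a given pair merges with probability }\tfrac{2}{i(i-1+\theta)},\quad
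\text{a given line ends with probability }\tfrac{\theta}{i(i-1+\theta)}.
\end{equation}
Put Poisson marks at rate $\rho$ on all lines during epochs $1,\dots,j$. Let $\Upsilon_j$ be the partition in which two sample points share a block if they are joined by an unmarked path. The level we use is
\[
M=\lfloor 2\alpha\,\kappa^{-1/r}\rfloor,\qquad \kappa=\frac{\pi r}{\sin\pi r}.
\]
Finally, $\Upsilon_j\circ\mathcal C$ denotes Kingman's coalescent started from the blocks of $\Upsilon_j$.

\begin{theorem}\label{T1}
Fix $K\ge1$ and let $\theta,\gamma\in(0,K]$. There are positive constants $c,C,\alpha_0$, depending only on $K$, such that the following hold.
\begin{enumerate}
\item For all $\alpha\ge\alpha_0$ and all $n\ge2$,
\[
\tv(\xi,\Upsilon_M)\le C\delta .
\]
If $\gamma\ge1/K$, then also $\tv(\xi,\Upsilon_M)\ge c\min\{1,\delta\}$, so that
\[
\tv(\xi,\Upsilon_M)\asymp\min\Big\{1,\ \frac{n^2\log\alpha}\alpha,\ \frac{(n\log\alpha)^{3/2}}\alpha\Big\}.
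\]
\item The same bounds hold for $\tv(\xi_\ge,\Upsilon_M\circ\mathcal C)$.
\item Let $\gamma\ge1/K$ and $\alpha\to\infty$. Then $\inf_j\tv(\xi,\Upsilon_j)\to0$ if and only if $n=o(\alpha^{2/3}/\log\alpha)$.
\end{enumerate}
\end{theorem}

\begin{remark}\mbox{}
\begin{enumerate}
\item For bounded $n$, the error $(\log\alpha)^{-2}$ of \cite{HP} is replaced by $(\log\alpha)/\alpha$. The accuracy $(\log\alpha)^{-2}$ is retained up to $n=\alpha^{2/3}(\log\alpha)^{-7/3}$ when $\gamma\ge1/K$.
\item We have $M\approx2\alpha(1-\pi^2r/6)$. The correction accounts for lines that leave $B$ and return. The constant $\kappa=\Gamma(1+r)\Gamma(1-r)$ comes from the classical hitchhiking probability of one line in a logistic sweep, compare \cite{MSH,B}, and we claim no novelty for it.
\item The two factors in $\delta$ have a simple meaning. Omitted coalescences create of order $n^2L/\alpha$ blocks of size two, while the number of such blocks fluctuates on the scale $\sqrt m$.
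\end{enumerate}
\end{remark}

\subsection{The range of the original approximation}
The partition $\Upsilon$ of \cite{HP} is obtained by sampling $n$ distinct lines in epoch $\lfloor2\alpha\rfloor$ and marking each line in epoch $i\le\lfloor2\alpha\rfloor$ independently with probability $1-e^{-r/(i+\theta)}$. This is the indexing of branches used in \cite[Proposition 3.5]{HP}. Let $\Phi$ be the standard normal distribution function.

\begin{theorem}\label{T2}
As $\alpha\to\infty$, uniformly in $\theta\in(0,K]$, $\gamma\in[1/K,K]$ and $2\le n\le2\alpha$,
\[
\tv(\xi,\Upsilon)=2\Phi\Big(\frac{\pi^2\gamma^2}{12\sqrt{e^\gamma-1}}\,\frac{\sqrt n}{(\log\alpha)^2}\Big)-1+o(1).
\]
In particular, the distance vanishes if and only if $n=o((\log\alpha)^4)$. Moreover, $\tv(\xi,\Upsilon)\ge c(\log\alpha)^{-2}$ for large $\alpha$, so the order in \cite{HP} is optimal for $\Upsilon$.
\end{theorem}

\subsection{Application: Expected heterozygosity}
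The ratio $H_T/H_{T_0}$ of the heterozygosities after and before the sweep is the probability that two sample points lie in different blocks of $\xi$.

\begin{proposition}
Uniformly in $\theta,\gamma\in(0,K]$,
\[
\frac{H_T}{H_{T_0}}=1-\sum_{i\ge1}\frac{2i}{(i+\theta)(i+1+\theta)(i+2+\theta)}\prod_{j=i+1}^M\frac{j+\theta}{j+\theta+2r}+\sO\Big(\frac{\log\alpha}\alpha\Big).
\]
\end{proposition}
\begin{proof}
By \eqref{eq:yule}, two lines merge between epochs $i+1$ and $i$ with probability
$\frac2{(i+1)(i+\theta)}\prod_{j\ge i+2}\frac{(j-2)(j+1+\theta)}{j(j-1+\theta)}$,
which telescopes to the first factor in the sum. Both lines pass epoch $j\le M$ unmarked with probability $(j+\theta)/(j+\theta+2r)$. Now apply Theorem \ref{T1}.
\end{proof}

\section{Key lemmata}\label{S:key}
From now on $\alpha$ is large, and $c,C$ are positive constants depending only on $K$. We multiply all times by $\alpha$ and put $\eps=1/(2\alpha)$. Introduce the clock $d\tau=(1-X)dt$, and let $y=X/\eps$ and $\wT=\tau(T)$. Processes are indexed by either clock. Then
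\[
dy=(\theta+y)\,d\tau+\sqrt{2y}\,dW
\]
for a new Brownian motion $W$. We continue $y$ beyond $\wT$ and put $\omega=\lim e^{-\tau}y_\tau$. Per unit of $t$, the four rates of the structured coalescent are now
\[
2/y,\qquad 2\eps/(1-X),\qquad (r+\theta/y)(1-X),\qquad rX .
\]
We write $\E_y,\PP_y$ for conditioning on the path $y$. We use three known facts.
\begin{itemize}
\item[(F1)] \cite[Proposition 3.1 and Section 4]{HP}. We have $\E[(T^*)^2]\le CL^2$. The Green function of $X$ started at $0$ is
$\mathfrak g(x)=\frac{2\alpha}{x(1-x)}\int_x^1e^{-2\alpha(z-x)}(x/z)^\theta dz$,
and it dominates the Green function from any other starting point. Hence $\mathfrak g(x)\le\frac1{x(1-x)}$ and $\int_{1/2}^1\mathfrak g\asymp L$.
\item[(F2)] \cite[Lemma 5.2]{HP}. Almost surely, $(1-X)/X$ is not integrable at $T_0+$.
\item[(F3)] \cite[Proposition 6.5]{HP}; see also \cite{OC} and \cite[Lemma 4.5]{EPW}. The lines of infinite descent in $y$ form the Yule forest with splitting rate $1$ and immigration rate $\theta$. Given $y$, lines sampled from infinity merge pairwise at rate $2/y$ and end at rate $\theta/y$, backwards in $\tau$.
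\end{itemize}
By (F3), the sample forest is a Kingman coalescent with killing rate $\theta/2$, independent of $y$, run with the clock $\int_\tau^\infty2/y$. The whole forest has asymptotically $\omega e^\tau$ lines at time $\tau$. If $\sigma$ is a time determined by $y$ and the forest, $\Upsilon(\sigma)$ denotes the partition obtained by marking at rate $r$ up to $\sigma$.

\subsection{The frequency path}
Let $z_0=C_0L$ with $C_0$ large, and let $\tau_0=\tau(t_0)$ be the time at which $y$ first hits $z_0$. Put
\[
\bar y_\tau=z_0e^{\tau-\tau_0},\qquad G=\{\bar y_\tau/2\le y_\tau\le2\bar y_\tau\text{ for all }\tau\ge\tau_0\}.
\]
Define $v\in[0,1]$ by $v=0$ up to $t_0$ and afterwards by
\begin{equation}\label{eq:v}
dv/dt=r(1-v)\big(X+(1-X)v\big).
\end{equation}
In Section \ref{S:T1}, a line in $b$ will be treated as a line in $B$ with probability $v$, to account for its possible return.

\begin{lemma}\label{l:path}
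\begin{enumerate}
\item If $y$ starts at $z\ge z_0$, then $D=1\wedge\sup_\tau|e^{-\tau}y_\tau/z-1|$ satisfies $\E D^2\le C/z$. Moreover, $\PP[G^c]\le\alpha^{-2}$.
\item On $G$ we have $\wT-\tau_0\le L$ and $\int_{\tau_0}^{\wT}(v/y)\,d\tau\le C\eps$. For $\tau\le\wT$ we have $v_\tau\le CX_\tau$ and $\int_0^\tau v\le CX_\tau$.
\item Let $J_k=\int_0^T\one_{\{X>1/2\}}(\wT-\tau)^k(1-X)^{-1}dt$. Then $\E[J_1;G]\le CL$ and $\E[J_2;G]\le C$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. The martingale $e^{-\tau}(y_\tau+\theta)$ accumulates quadratic variation at most $Cz$ before it has moved by $z$. Hence $\PP[D>x+\theta/z]\le2e^{-cx^2z}$ for $x\le1$, which gives both claims.

2. On $G$ we have $z_0e^{\wT-\tau_0}\le4\alpha$. While $\eps\bar y\le1/4$, we have $X\le1/2$ and $dv/d\tau\le2rX+rv$, so $v\le CrX$ by Gronwall's inequality. Afterwards $X\ge1/8$, and at most $\log8$ units of $\tau$ remain before $\wT$. The claims follow since $rL\le K$.

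3. On $G$, once $X$ has exceeded $1/2$ it stays above $1/8$. Let $H$ be the $\tau$-time needed to leave $(1/8,1)$ from $x>1/2$. In this interval the drift of $X$ is at least $1/8$ and its variance rate is at most $2\eps$. Optional stopping gives $\E H\le8(1-x)$. The martingale part at time $H$ thus has second moment at most $16\eps(1-x)$, so $\E H^2\le C(1-x)(1-x+\eps)$. Now use the Markov property and (F1).
\end{proof}

We need two further times at which the marking may stop:
\[
\tau^*=\wT-\int_0^{\wT}v\,d\tau,\qquad \tau^\circ=\log(M/\omega).
\]

\begin{lemma}\label{l:cut}
Any two of $\Upsilon(\tau^*)$, $\Upsilon(\tau^\circ)$, $\Upsilon_M$ are within total variation distance $C\eps n^{3/2}\sqrt L$. This is at most $C\delta/\sqrt L$.
\end{lemma}
\begin{proof}
The last claim holds since $m\le2n$. We may assume $n\le\alpha$. Let $h$ be a $[0,1]$-valued function of the partition.

\emph{A Taylor expansion.} Condition on $y$ and the forest. The sample forest has at most $2n$ edges, of which edges $1,\dots,n$ lead to the sample points. Let $\ell_e$ be the length of the part of edge $e$ before time $\sigma$. The conditional mean of $h(\Upsilon(\sigma))$ is a function $H(\ell)$. Put
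\[
\varphi_j=\ell_j\wedge1,\qquad \mathcal D=\sum_{j\le n}\varphi_j\partial_j,\qquad \psi=\mathcal DH(\ell),\qquad S=\sqrt{rn}+(rn)^{3/2}.
\]
Differentiating the Poisson likelihood of the marks and using Cauchy--Schwarz gives $|\mathcal DH|\le(r\sum\varphi_j^2/\ell_j)^{1/2}\le\sqrt{rn}$. Also, $\partial_eH/r$ is the mean change of $h$ caused by an extra mark on $e$. It is thus the mean of a function bounded by $1$, and so $|\mathcal D\partial_eH|\le r\sqrt{rn}$. Consequently $|\psi|\le S$, and $\psi$ changes by at most $CSx$ if every length changes by at most $x$.

Let $n'=\#\{j\le n:\ell_j<1\}$. For $|\Delta|\le1/2$, the lengths belonging to $\sigma+\Delta$ differ from $\ell+\Delta\varphi$ by at most $2|\Delta|n'$ in total. The derivative bounds hold up to a factor $\sqrt2$ along the segment from $\ell$ to $\ell+\Delta\varphi$. Hence replacing $\sigma$ by $\sigma+\Delta$ changes the conditional mean by
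\begin{equation}\label{eq:taylor}
\Delta\psi+\sO\big((1+S)\Delta^2+|\Delta|n'\big).
\end{equation}
For $|\Delta|>1/2$ this is trivially true.

\emph{From $\Upsilon_M$ to $\Upsilon(\tau^\circ)$.} Let $\sigma$ be the end of epoch $M$. Then $\omega e^\sigma$ is Gamma$(M+1+\theta)$ distributed and is a function of $(E_i)_{i>M}$. So $\Delta=\tau^\circ-\sigma$ is independent of $(\psi,n')$, and $|\E\Delta|+\E\Delta^2\le C\eps$. The epochs between $M/4$ and $M$ last longer than $1$ in total, except with probability $C\eps$, so \eqref{eq:yule} gives $\E n'\le C\eps n^2$. The mean of \eqref{eq:taylor} is therefore $\sO(\eps(1+S)+\eps^{3/2}n^2)$, which suffices.

\emph{The difference $\tau^*-\tau^\circ$.} Let
\[
P(x)=\int_0^\infty re^{-rt}\frac{x(e^t-1)}{1+x(e^t-1)}\,dt,\qquad
R(x)=x+(1-x)P(x)=\Big(\frac x{1-x}\Big)^r\int_{x/(1-x)}^\infty\frac{rz^{-r}}{1+z}\,dz .
\]
Then $xR'=rP$ and $0\le xP'\le P\le1$. For $x\le1/2$ we have $R(x)=x^r(\kappa+\sO(rx^{1-r}))$, and so $R\ge c$ on $[\eps,1]$. Put
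\[
Q=v+(1-v)R(x),\qquad F(x,v)=\log x-\tfrac1r\log Q,\qquad\text{so that}\quad F_x=\frac{v/x+(1-v)(1-P)}{Q}.
\]
Along the flow given by $dx/dt=x(1-x)$ and \eqref{eq:v}, one finds $dQ/dt=r(1-v)(1-x)Q$, and hence $dF/dt=v(1-x)$. Since $F(1,v)=0$, It\^o's formula gives, on $G$,
\[
\tau^*-\wT=F(\eps z_0,0)+\eps\int_{\tau_0}^{\wT}(\theta F_x+XF_{xx})\,d\tau+\eps\int_{\tau_0}^{\wT}F_x\sqrt{2y}\,dW .
\]
As long as the inequalities defining $G$ hold, $v\le CX$, so $F_x$ and $XF_{xx}$ are bounded. Also $F(\eps z_0,0)=\log(\eps M)+\sO(\eps L)$.

Let $z_k=2^kz_0\wedge2\alpha$ for $0\le k\le k_1$, where $k_1\le CL$ is the first index with $z_k=2\alpha$. Let $\sigma_k$ be the hitting time of $z_k$. For $k<k_1$, let $\mathcal M_k$ be the increment of the martingale term over $[\sigma_k,\sigma_{k+1}]$, stopped when the inequalities of $G$ first fail. Let $\mathcal M_{k_1}=\eps\omega e^{\wT}-1-\eps\theta$. Each $\mathcal M_k$ is centred given the path up to $\sigma_k$, and $\E\mathcal M_k^2\le C\eps^2z_k$. On $G$ we have $\eps\omega e^{\wT}\in[1/4,4]$. Expanding its logarithm gives
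\[
\Delta:=\tau^*-\tau^\circ=\sum_k\mathcal M_k+\sO(\eps L+\mathcal M_{k_1}^2)\quad\text{on }G,\qquad\text{and}\qquad \E[\Delta^2;G]\le C\eps .
\]

\emph{From $\Upsilon(\tau^\circ)$ to $\Upsilon(\tau^*)$.} We apply \eqref{eq:taylor} with $\sigma=\tau^\circ$. On $G$, (F3) gives $\E_yn'\le C\eps n^2$. It remains to bound $\E[\mathcal M_k\psi]$.

Define $\psi_k$ like $\psi$, with the same Kingman coalescent, but with $y_\tau$ replaced by $z_ke^{\tau-\sigma_k}$ after $\sigma_k$. Then $\E[\mathcal M_k\psi_k]=0$. Let $D_k$ be the deviation of Lemma \ref{l:path} after $\sigma_k$, and suppose $D_k\le1/2$. After $\sigma_k$, the two clocks $\int_\tau^\infty2/y$ have ratio $1+\sO(D_k)$. Before $\sigma_k$ they differ by a constant of order $D_k/z_k$ and run at speed at least $2/z_k$. Hence $\tau^\circ$ and all node times move by $\sO(D_k)$, and $|\psi-\psi_k|\le CSD_k$. This bound is trivial when $D_k>1/2$.

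By Cauchy--Schwarz, $|\E[\mathcal M_k\psi]|\le C\eps S$, and $\E[|\psi\sum_k\mathcal M_k|;G^c]\le C\eps S$. The total error is thus $\sO(\eps+\eps LS+\eps^{3/2}n^2)$. Since $S\le Cn^{3/2}/\sqrt L$, the lemma follows.
\end{proof}

\subsection{Block counts of the Yule partition}
The partition $\Upsilon_j$ can be generated backwards in time. Blocks are \emph{active} and merge according to \eqref{eq:yule}, until they are \emph{frozen} by a mark or by the end of their line. Let $K_s$ denote the number of blocks of size $s$.

\begin{lemma}\label{l:var}
Let $j\le4\alpha$, $\nu_1=rn(1+\log j)$ and $\nu_2=2rn$. For $s=1,2$, the partition $\Upsilon_j$ satisfies
\[
\E K_s\le C+\nu_s,\qquad \E|K_s-\E K_s|\le C\sqrt{1+\nu_s}.
\]
Its expected number of blocks of size at least $s$ is at most $\nu_s+C\log(2n)$.
\end{lemma}
\begin{proof}
When there are $k\ge2$ active blocks, endings and mergers have probabilities in the ratio $\theta:(k-1)$. So on average at most $C\log(2n)$ blocks are frozen by endings. Give weights $2,1,0$ to blocks of size $1$, $2$ and at least $3$, and let $w$ be the average weight of the active blocks. Freezing preserves the mean of $w$. A merger removes at least $3/4$ of the weight involved, so it lowers the mean of $w$ by at least $w/(2(k-1))$. Since $w$ starts at $2$, on average at most $1+4\theta$ blocks of size at most $2$ are frozen by endings.

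Let $K'$ and $U$ count the blocks frozen by marks that have size exactly $s$ and at least $s$, respectively. Epoch $i$ has at most $i\wedge n$ sample lines, and on average at most $i\wedge(n^2/i)$ of them carry two or more points. Thus $\E U\le\nu_s$. It remains to show that $K'$ has variance at most $C\nu_s$. One mark changes $K'$ by at most $2$. The Poincar\'e inequality for the exponential law therefore bounds the variance of $\E[K'\mid(E_i)]$ by $C\sum_i(r(i\wedge n)/i)^2\le Cr^2n$.

Now condition on $(E_i)$, and let $V$ be the mean of $K'$ given the current state of the backward process. The conditional variance is at most $\E\sum(\Delta V)^2$. Here the sum is over all events, and $\Delta V$ compares the state after the event with the state had it not occurred.

For an active block $A$, let $p(A)$ be the probability that its final block is counted by $U$ and consists of at most three current blocks. Deleting $A$ does not affect the fates of the other blocks, so it changes $V$ by at most $p(A)$. An ending therefore has $|\Delta V|\le p(A)$, and a mark has $|\Delta V|\le p(A)+\one_{\{|A|=s\}}$. For a merger, delete $A\cup A'$ on one side, and delete $A$ and then $A'$ on the other. This gives $|\Delta V|\le3p(A\cup A')$.

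At any time, $\sum_Ap(A)$ has mean at most $3\E[U\mid(E_i)]$. The total freezing intensity per line is at most $C+r\sum_{i\le j}E_i/i$. In each final block, only the last three mergers leave at most three current blocks. The conditional variance is thus at most $C(1+r\sum_{i\le j}E_i/i)\,\E[U\mid(E_i)]$. The bound on $U$ above is linear in $(E_i)$ and $r\log j\le C$, so this has mean at most $C\nu_s$.
\end{proof}

For the rest of this section, $n\le\alpha^{2/3}$ and $m$ exceeds a large constant $m_0$. We need to know that blocks of all sizes up to order $\sqrt m$ are plentiful. For a partition with blocks $A$ and integers $3\le j\le2m^{1/4}$, put
\[
Z_j=\sum_A\big(1-\big|\sqrt{|A|}-j\big|\big)^+,\qquad m_j=\frac{c_0m}{j^3},\qquad
\chi=\min_j\ 1\wedge\Big(\frac{Z_j}{m_j}-1\Big)^+,
\]
where $c_0$ is a small constant. Moving $s$ points from one block to another, possibly new, block changes $Z_j$ by at most $Cs/j$. Hence
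\begin{equation}\label{eq:chi}
\text{such a move changes }\chi\text{ by at most }Cs/\sqrt m .
\end{equation}

\begin{lemma}\label{l:rich}
For $\Upsilon(\tau^\circ)$ with a sample of size $\Poi(2n)$, we have $\E[1-\chi]\le Ce^{-cm^{1/4}}$.
\end{lemma}
\begin{proof}
Fix $j$ and restart time when the forest reaches $q=\lceil n/j^2\rceil\ge c\sqrt m$ lines. These lines found independent Yule trees. The \emph{weight} of such a tree, the limit of $e^{-\tau}$ times its size, is standard exponential. The total weight $w$, including later immigrants, is Gamma$(q+\theta)$. Marking lasts for time $\log(M/w)$, and the sample is a Poisson process with intensity $2n/w$ per unit weight.

First replace $w$ in these two expressions by a number $x\in[q/2,2q]$, which makes the marked and sampled trees independent. With probability at least $cr$, a tree is marked before time $1$ and before its first split. The descendants of the first mark that carry no further mark form a birth--death process with rates $1$ and $r$. It runs for a time $t=\log(M/x)-\sO(1)$, and each survivor receives a geometric number of sample points with mean $2n/M$. The generating function $f$ of the resulting block size therefore satisfies
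\[
\frac1{1-f(z)}=\frac1{\mu(1-z)}+\varsigma,\qquad \mu=\frac{2n}Me^{(1-r)t}\asymp j^2,\qquad 1\le\varsigma\le\frac1{1-r}.
\]
So the size is positive with probability at least $c$, and is then geometric with mean of order $j^2$. Its square root lies within $1/2$ of $j$ with probability at least $c/j$. Since $qr/j\ge cm/j^3$, Chernoff's bound applies for small $c_0$. It shows that such blocks in the first $\lfloor q/2\rfloor$ trees contribute at least $2m_j$ to $Z_j$, except with probability $e^{-cm^{1/4}}$.

Given these $\lfloor q/2\rfloor$ trees, $w$ has a density bounded by $C/\sqrt q$. Integrating over $x$ gives
\[
\PP[Z_j<2m_j]\le\PP\big[|w-q|>m^{1/8}\sqrt q\,\big]+Cm^{1/8}e^{-cm^{1/4}}\le Ce^{-c'm^{1/4}}.
\]
Summing over $j$ finishes the proof.
\end{proof}

\subsection{Smoothness of Poisson samples}
By a \emph{paintbox} we mean countably many \emph{atoms} $a$, with masses $\lambda_a$ summing to $n$, grouped into \emph{families}. The family of $a$ is $i(a)$, and families without atoms are allowed. Atom $a$ receives $N_a\sim\Poi(\lambda_a)$ red points and $\Poi(2\lambda_a)$ blue points, all independently. The families partition the points of each colour.

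Call the paintbox \emph{rich} if the blue partition has $\E Z_j\ge m_j/2$ for all $j$. If it is not rich, Chernoff's bound gives, for the blue partition,
\begin{equation}\label{eq:poor}
\PP[\chi>0]\le e^{-cm^{1/4}}.
\end{equation}

\begin{lemma}\label{l:smooth}
Fix a rich paintbox, an integer $s\ge1$, and a $[0,1]$-valued function $h$ of the multiset of positive red family sizes.
\begin{enumerate}
\item Prescribe the red sizes of at most three families. Raising one of them from $k$ to $k+s$ changes $\E h$ by at most $C(k+s^2)/\sqrt m$.
\item Prescribe $N_{a_0}=s_0$ for one atom $a_0$. Let $\Sigma_i$ and $\Lambda_i$ be the red count and the mass of family $i$ without $a_0$, and let $h_i(k)$ be the mean of $h$ when $\Sigma_i=k$ is prescribed. There are $d_i\ge0$, independent of $s$ and zero when $\Lambda_i<1$, such that
\begin{equation}\label{eq:bessel}
\sum_i\Lambda_id_i^2\le1,\qquad\text{hence}\qquad\sum_{a\ne a_0}\lambda_ad_{i(a)}\le\sqrt n,
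\end{equation}
and the following two bounds hold. If $0\le\mu\le\Lambda_i$ and $N'\sim\Poi(\Lambda_i-\mu)$, then
\begin{equation}\label{eq:S1}
\big|\E[h_i(N'+s)-h_i(N')]\big|\le C(s+\mu)d_i+C\,\frac{s_0+(s+\mu)^2}{\sqrt m}.
\end{equation}
If $s_0=0$, $a\ne a_0$, $i=i(a)$, and $0\le F\le1$ with $F(0)=0$, then
\begin{equation}\label{eq:S2}
\big|\E[F(N_a)(h_i(\Sigma_i+s)-h_i(\Sigma_i))]\big|\le Cs\lambda_ad_i+C\,\frac{\E[F(N_a)(N_a+s^2)]}{\sqrt m}.
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
1. We first show that a step from $k$ to $l$, where $k<l\le k+1+\sqrt k$, costs at most $Cl/\sqrt m$. We may assume $l\le\sqrt m$. Let $j=\lceil\sqrt{2l}\rceil+1$, and let $p_\lambda$ denote the Poisson weights. Each of the at most $4j$ sizes $q$ counted by $Z_j$ satisfies $2l<q\le2l+C\sqrt l$. In the identity
\[
p_{2\lambda}(q)\binom qk2^{-q}=p_\lambda(k)\,p_\lambda(q-k),
\]
the binomial probability is at least $c/\sqrt l$, and $p_\lambda(q-k)\le C/\sqrt l$. So $p_{2\lambda}(q)\le Cp_\lambda(k)$ for all $\lambda$, and likewise with $l$ in place of $k$. Summing over the family masses $\lambda$ gives
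\[
\sum_\lambda p_\lambda(k)\wedge p_\lambda(l)\ge c\,\E Z_j/j\ge cm/l^2.
\]

We now use the device behind Mineka's coupling, see \cite{Li}. With probability $2(p_\lambda(k)\wedge p_\lambda(l))$, the size of an unprescribed family may be decided by a fair coin between $k$ and $l$. Suppose $\nu$ families are decided in this way. Our step then shifts a Binomial$(\nu,1/2)$ variable by one, which costs $C/\sqrt{1+\nu}$. The mean of this cost is at most $C/\sqrt{1+\E\nu}\le Cl/\sqrt m$.

At most $C(1+s/\sqrt{k+s})$ such steps lead from $k$ to $k+s$. Their total cost is at most $C(k+s+s\sqrt{k+s})/\sqrt m\le C(k+s^2)/\sqrt m$.

2. For $\Lambda_i\ge1$, let $\Lambda_id_i^2$ be the variance of $h_i(\Sigma_i)$. The $\Sigma_i$ are independent, so \eqref{eq:bessel} follows from Bessel's inequality.

If $\Lambda_i<(s+\mu)^2$, then \eqref{eq:S1} follows from part 1. Otherwise we use the Charlier expansion. A law whose generating function at $1+x$ is $e^{\Lambda x}\sum_kc_kx^k$ has chi-square divergence $\sum_{k\ge1}c_k^2k!\Lambda^{-k}$ from $\Poi(\Lambda)$. For $N'+s$ the series is $(1+x)^se^{-\mu x}$, so $|c_k|\le(s+\mu)^k/k!$. The same bound holds for $N'$. Both divergences are thus at most $2(s+\mu)^2/\Lambda_i$, and Cauchy--Schwarz gives \eqref{eq:S1}.

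For \eqref{eq:S2}, let $N'=\Sigma_i-N_a$, with mean $\lambda'$. If $\lambda'<s^2$, use part 1. Otherwise let $\ell_s(k)=k(k-1)\cdots(k-s+1)/(\lambda')^s$ be the density of $N'+s$ with respect to $N'$. We have just seen that $\E(\ell_s(N')-1)^2\le2s^2/\lambda'$. Since $\ell_s(k+1)=\ell_s(k)+s\ell_{s-1}(k)/\lambda'$, also
\[
\E[N'(\ell_s(N')-1)^2]=\lambda'\,\E(\ell_s(N'+1)-1)^2\le Cs^2 .
\]
With $\tilde h=h_i(\Sigma_i)-\E h_i(\Sigma_i)$, the expectation in \eqref{eq:S2} equals $\E[F(N_a)(\ell_s(N')-1)\tilde h]$. Its square is at most
\[
\E\big[\one_{\{N_a\ge1\}}\Sigma_i(\ell_s(N')-1)^2\big]\;\E\big[\tilde h^2N_a/\Sigma_i;\ \Sigma_i\ge1\big]\le Cs^2\lambda_a\cdot\lambda_ad_i^2,
\]
where we used $\E[N_a\mid\Sigma_i]=\Sigma_i\lambda_a/\Lambda_i$.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{S:T1}
All our partitions are consistent under subsampling, so the distances between them are nondecreasing in $n$. Also $\delta$ increases with $n$, by a factor at most $4$ at each step. For parts 1 and 2 we may therefore assume $\delta\le1$, which implies $n\le\alpha^{2/3}$.

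Step 1 writes the difference between $\xi$ and $\Upsilon(\tau^*)$ as a sum of effects of single mergers. Steps 2 and 3 bound these effects from above, and Step 4 bounds them from below.

\subsection{Step 1: Interpolation}
In this step the sample size is called $N$. Let $\xi'$ be defined like $\xi$, but without jumps from $b$ to $B$ before $t_0$. By (F1),
\begin{equation}\label{eq:early}
\tv(\xi,\xi')\le Nr\int_0^{\eps z_0}x\,\mathfrak g(x)\,dx\le C\eps N .
\end{equation}

Fix a path in $G$. We compare both $\xi'$ and $\Upsilon(\tau^*)$ with a reference process $\eta$, started at $\wT$ with all blocks active. Per unit of $\tau$, active pairs merge at rate $2/y$ and active blocks freeze at rate $r(1-v)+\theta/y$. We denote these rates, in whichever clock is used, by $q_\eta$ and $\phi$. They are zero after $\wT$.

Let $\zeta$ be a structured coalescent with merging rates $q_B,q_b$ and jump rates $q_{Bb},q_{bB}$. Let $p_B,p_b$ be $[0,1]$-valued functions of time. Define a partition $\Pi_t$ in three stages.
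\begin{enumerate}
\item Run $\zeta$ back to time $t$, and call its blocks at that time \emph{lines}.
\item Declare each line active with probability $p_B(t)$ or $p_b(t)$, according to its background and independently of the others. Freeze the remaining lines.
\item Continue with the dynamics of $\eta$, and call the final blocks \emph{families}.
\end{enumerate}
For lines $A,A'$, let $\Pi_t^{A\to A'}$ be obtained by moving $A$ into the family of $A'$. For a $[0,1]$-valued function $g$ we claim that
\begin{equation}\label{eq:duh}
-\frac d{dt}\E_yg(\Pi_t)=\E_y\sum_{\{A,A'\}}\big(q(A,A')-q_\eta\one_{\{A,A'\text{ active}\}}\big)\big[g(\Pi_t^{A\to A'})-g(\Pi_t)\big]+\sO\big(N(|e_B|+|e_b|)\big).
\end{equation}
Here $q(A,A')$ is the merging rate of the pair in $\zeta$, and
\[
e_B=p_B'+q_{Bb}(p_B-p_b)-\phi p_B,\qquad e_b=p_b'-q_{bB}(p_B-p_b)-\phi p_b .
\]

To see this, differentiate the three stages, using the forward equation for $\zeta$ and the backward equation for $\eta$. Apart from mergers, every term concerns one line and is a multiple of the difference between the values with this line active and frozen. The coefficients add up to $-e_B$ or $-e_b$. As for mergers, the dynamics are consistent under deleting a line, so a merged line can be realised by letting it follow the fate of either of its parts. This gives the sum. It also shows that the direction of each move may be chosen freely as a function of the state of $\zeta$.

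\emph{First comparison.} Let $\zeta$ be the process defining $\xi'$, and take $p_B=1$, $p_b=v$. By \eqref{eq:v}, $e_B=e_b=-\theta v(1-X)/y$.

\emph{Second comparison.} In the clock $\tau$, let $\zeta$ start at infinity with $q_B=2/y$, $q_{Bb}=r\one_{\{\tau\le\tau^*\}}+\theta/y$ and $q_b=q_{bB}=0$. By (F3) it generates $\Upsilon(\tau^*)$. Take $p_b=0$ and $p_B=u$, where
\[
u_\tau=\exp\Big(-r\int_0^{\tau\wedge\wT}\big(\one_{\{\sigma\le\tau^*\}}-1+v_\sigma\big)\,d\sigma\Big).
\]
By the definition of $\tau^*$, we have $u\le1$, with equality outside $(\tau_0,\wT)$. By Lemma \ref{l:path}, $1-u\le CrX$. Here $e_b=0$ and $e_B=\one_{\{\tau>\wT\}}\theta/y$.

In both comparisons, $\Pi$ is the outcome of $\eta$ at the upper end of the time interval. By (F2), it tends to the outcome of $\zeta$ as $t\downarrow T_0$. Thus $\E_yg(\xi')-\E_yg(\Upsilon(\tau^*))$ is the integral of \eqref{eq:duh} for the first comparison minus that for the second. The terms with $e_B,e_b$ contribute $\sO(\eps N)$ by Lemma \ref{l:path}. The others are of two kinds.

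\emph{Merging terms} have the form
\begin{equation}\label{eq:I}
w\,\E_y\sum_{\{A,A'\}\text{ in }\mathcal S}\big[g(\Pi^{A\to A'})-g(\Pi)\big].
\end{equation}
The first comparison has $(\mathcal S,w)=(B,2\eps)$ and $(\mathcal S,w)=(b,2\eps/(1-X))$. The second has $(\mathcal S,w)=(B,2/y)$ for $\tau>\wT$, with $\int w\le C\eps$.

Call the term with $\mathcal S=b$ \emph{singular} when $X>1/2$. At such a time, a given sample point is in $b$ with probability at most $C(\wT-\tau)/L$. Two lines move independently until they merge. So (F1) and Lemma \ref{l:path} give
\begin{align}
\E\Big[\int w\,\PP_y[\text{point 1 is in }\mathcal S];\,G\Big]&\le C\eps L&&\text{for every merging term},\label{eq:w1}\\
\E\Big[\int w\,\PP_y[\text{points 1, 2 are on distinct lines in }b];\,G\Big]&\le C\eps/L^2&&\text{for the singular term}.\label{eq:w2}
\end{align}

\emph{Correction terms} occur only for $\tau_0\le\tau\le\wT$. Let $\hat\Pi$ and $\check\Pi$ be $\Pi$ with the line $A$ forced to be active and frozen, respectively, while all other lines keep their fates. Up to sign and per unit of $\tau$, the correction terms of the two comparisons are
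\begin{gather}
\frac{2v}y\,\E_y\sum_{A\text{ in }b}\ \sum_{A'\ne A\text{ active}}\iota_{A'}\big[g(\hat\Pi^{A\to A'})-g(\hat\Pi)\big],\label{eq:II}\\
\frac{1-u}y\,\E_y\sum_{A\ne A'\text{ in }B}\Big(\one_{\{A'\text{ active}\}}\big[g(\check\Pi^{A\to A'})-g(\check\Pi)\big]+\big[g(\check\Pi^{A'\to A})-g(\check\Pi)\big]\Big).\label{eq:III}
\end{gather}
Here $\iota_{A'}=1$ for $A'$ in $B$ and $\iota_{A'}=1/2$ for $A'$ in $b$. To obtain \eqref{eq:III}, sum over ordered pairs and split ``not both active'' into ``$A$ frozen, $A'$ active'' and ``$A'$ frozen''; then swap the names in the second case. By Lemma \ref{l:path},
\begin{equation}\label{eq:w3}
\int_{\tau_0}^{\wT}\frac{2v+1-u}y\,d\tau\le C\eps\qquad\text{on }G.
\end{equation}

Bounding each square bracket by $1$, and using \eqref{eq:early} and Lemma \ref{l:cut}, we already get $\tv(\xi,\Upsilon_M)\le C\eps n^2L$. This is the upper bound when $m\le m_0$.

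\subsection{Step 2: Each merger costs $m^{-1/2}$}
Let $m>m_0$. Take $N\sim\Poi(3n)$ sample points, each red with probability $1/3$ and otherwise blue. Let $h$ be a $[0,1]$-valued function of the block sizes of the red partition, and evaluate $\chi$ on the blue partition. The blue sample serves to test whether Lemma \ref{l:smooth} applies.

\begin{proposition}\label{P:main}
For $g=h\chi$, the integrals of the absolute values of \eqref{eq:I}, \eqref{eq:II} and \eqref{eq:III} have expectation at most $C\delta$ on $G$.
\end{proposition}
\begin{proof}
In every square bracket, replace both values of $\chi$ by $\chi(\Pi)$. By \eqref{eq:chi}, the error is at most $C(|A|+|A'|)/\sqrt m$ per pair. By \eqref{eq:w1} and \eqref{eq:w3}, the total error is at most $C\delta$.

We next represent $\Pi$ by a paintbox. Run $\zeta$ with infinitely many sample points. As in Kingman's coalescent, no singletons remain at time $t$. By Kingman's representation theorem \cite{Ki}, the lines are then atoms, whose masses $\lambda_a$ are $n$ times their frequencies. By the same theorem, there is a random probability vector $(f_i)$ such that, in the third stage, active atoms choose their families independently according to $(f_i)$. Each frozen atom is a family of its own.

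Condition on this paintbox, including the backgrounds and activities of the atoms. Then $\chi(\Pi)\le1$ is independent of the red points.

\emph{Merging terms.} Let $\lambda(\mathcal S)$ be the mass in $\mathcal S$. We show that the sum in \eqref{eq:I} has conditional mean $\sO(n\lambda(\mathcal S)/\sqrt m)$, which suffices by \eqref{eq:w1}. In each pair, move the atom with fewer red points, breaking ties by a fair coin. Only pairs with red points in both atoms contribute. For a paintbox that is not rich, the claim therefore follows from \eqref{eq:poor}.

For a rich paintbox, split the move of $a$ to $a'$, where $1\le N_a\le N_{a'}$, into the deletion of $N_a$ points and their insertion.

For insertions, fix $a$ and $N_a=s$, and apply \eqref{eq:S2} to each $a'$, with $a_0=a$ and $s_0=0$. Since $N_{a'}+s^2\le2sN_{a'}$ in the contributing cases, the sum over $a'$ is at most $Cs(\sqrt n+n/\sqrt m)\le Csn/\sqrt m$. Now average over $s$ and sum over $a$ in $\mathcal S$.

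For deletions, fix $a_0=a'$ and $N_{a'}=s_0\ge1$, and apply \eqref{eq:S1} with $s=N_a$ and $\mu=\lambda_a$. Since $\lambda_a\PP[N_a\le s_0]\le s_0+1$, we have
\[
\E\big[s_0+(N_a+\lambda_a)^2;\ 1\le N_a\le s_0\big]\le Cs_0\lambda_a .
\]
With \eqref{eq:bessel}, the sum over $a$ is at most $Cs_0n/\sqrt m$. Average over $s_0$ and sum over $a'$ in $\mathcal S$.

\emph{Correction terms.} Let $k$ be the number of sample lines that are in $B$ or active. We show that the expectations in \eqref{eq:II} and \eqref{eq:III} are bounded in absolute value by
\begin{equation}\label{eq:corr}
\frac C{\sqrt m}\,\E_y\Big[N^2+k\sum_A|A|^2\Big].
\end{equation}
Paintboxes that are not rich contribute at most $Cn^2/\sqrt m$, by \eqref{eq:poor} and Cauchy--Schwarz.

For rich paintboxes, fix the atom $a$ of the line $A$ and its red count $s$. We compare all configurations with the one in which $a$ is empty, using Lemma \ref{l:smooth} with $a_0=a$ and $s_0=0$. Put $\bar k=\sum(\lambda_{a'}\wedge1)$, summed over active $a'\ne a$. This is at most twice the mean number of these atoms that are sampled. Four operations occur.

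(a) \emph{Inserting $s$ points into the family of each active sampled $a'$.} Condition on the blue points. Use \eqref{eq:S1} with $\mu=0$ if $a'$ contains a blue point, and \eqref{eq:S2} otherwise. The first case has probability at most $2(\lambda_{a'}\wedge1)$. By \eqref{eq:bessel}, the total cost is at most $C(sn+s^2\bar k)/\sqrt m$.

(b) \emph{Inserting $s\ge1$ points into a family drawn from $(f_i)$}, which produces $\hat\Pi$. This term carries the factor $\sum\iota_{A'}$, whose mean is at most $3\bar k$ and whose variance is at most $3n$. Replacing the factor by its mean costs $C\sqrt n$. By \eqref{eq:S1} and \eqref{eq:bessel}, what remains is at most
\[
\frac{Cs^2\bar k}{\sqrt m}+Cs\bar k\Big(\sum_i\frac{f_i^2}{1+\Lambda_i}\Big)^{1/2}.
\]
Average this bound over the choices of families made by the active atoms. Since $1-e^{-x\lambda}\ge(\lambda\wedge1)(1-e^{-x})$,
\[
\E\frac1{1+\Lambda_i}\le\int_0^\infty e^{-x}\exp\big(-f_i\bar k(1-e^{-x})\big)\,dx\le\frac1{f_i\bar k}.
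\]
So the second summand has mean at most $Cs\sqrt{\bar k}\le Cs\sqrt n$. The total is bounded as in (a).

(c) \emph{Removing a frozen family $A$ or $A\cup A'$.} By Lemma \ref{l:smooth}.1, applied to a family without atoms, this costs at most $C(|A|+|A'|)^2/\sqrt m$ per pair.

(d) \emph{Deleting each $A'$ in $B$ from its family.} By \eqref{eq:S1} with $\mu=\lambda_{a'}$, the total cost is at most $C\sqrt n+C\sum_{a'\ne a}\E N_{a'}^2/\sqrt m$.

Term \eqref{eq:II} is the difference of (a) and (b). The first bracket of \eqref{eq:III} consists of (a) and (c), and the second consists of (c) and (d). Summing over $A$ gives \eqref{eq:corr}.

\emph{The mean of $k\sum|A|^2$.} Fix $N$, and condition on the history of points 1 and 2 in $\zeta$. The lines containing neither point keep their rates, and may in addition be absorbed by the lines of these two points. Let $x(\tau)$ be the mean number of them in $B$. While $\eps\bar y\le1/4$, Jensen's inequality gives
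\[
-x'\le-(x^2-x)/y+2rXN .
\]
For large $C$, the function $C(1+\eps N)\bar y$ is a supersolution, and it exceeds $N$ where $\eps\bar y\ge1/4$. Activation adds on average at most $vN\le C\eps Ny$ lines. So the conditional mean of $k$ is at most $N\wedge C(1+\eps N)y$.

Points 1 and 2 share a line with probability at most $C/y+C\eps(T^*+J_2)$. Summing over pairs of points and averaging over $N$, we obtain
\[
\E_y\Big[k\sum_A|A|^2\Big]\le Cn^2\big(1+\eps n(T^*+J_2)\big)\qquad\text{on }G.
\]
The right side has expectation at most $Cn^2$ on $G$. Together with \eqref{eq:corr} and \eqref{eq:w3}, this proves the proposition.
\end{proof}

\subsection{Step 3: The upper bound}
Let $d(N)=\tv(\xi,\Upsilon_M)$ for sample size $N$. By exchangeability, the mean of $d(\Poi(n))$ is the supremum of $|\E h(\xi)-\E h(\Upsilon_M)|$ over the functions $h$ of Step 2. By monotonicity this mean is at least $d(n)/2$. In view of \eqref{eq:early} and Lemma \ref{l:cut}, it suffices to show
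\begin{equation}\label{eq:goal}
|\E h(\xi')-\E h(\Upsilon(\tau^*))|\le C\delta .
\end{equation}

Proposition \ref{P:main} gives this bound for $h\chi$. Let $\beta=Ce^{-cm^{1/4}}$ be the bound of Lemma \ref{l:rich}, and let $Y$ be the supremum of $\E_y[1-\chi(\Pi_t)]$ over all times in both comparisons. Proposition \ref{P:main} with $h=1$, together with Lemmata \ref{l:cut} and \ref{l:rich}, gives $\E[Y;G]\le\beta+C\delta$. If $\beta\le\delta$, then \eqref{eq:goal} follows.

If $\beta>\delta$, then $m\le CL^4$, since $\delta\ge1/\alpha$. In this case we apply Step 1 to $g=h(1-\chi)$. As before, we replace $\chi$ by $\chi(\Pi)$ at cost $C\delta$, after which every square bracket is at most $1-\chi(\Pi)$ in absolute value. By \eqref{eq:w2}, the singular term contributes at most $C\eps n^2/L^2\le C\delta$. The other terms have total weight at most $C\eps(1+T^*)$. Two applications of Cauchy--Schwarz bound their contribution by
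\[
C\eps n^2\,\E[(1+T^*)\sqrt Y;G]\le C\eps n^2L\sqrt\beta\le C\delta .
\]
This proves \eqref{eq:goal}.

\subsection{Step 4: The lower bound}
Let $\gamma\ge1/K$, and return to the fixed sample size $n$. Put $\mu=\E K_2(\Upsilon_M)\le Cm$. For a large constant $C_1$, let $g$ be $(K_2-\mu)/(C_1\sqrt m)$ truncated to $[-1,1]$. Constants $c,C$ below do not depend on $C_1$.

Every square bracket in Step 1 is now $\sO(1/(C_1\sqrt m))$. By \eqref{eq:early}, \eqref{eq:w2}, \eqref{eq:w3} and Lemma \ref{l:cut}, the difference $\E g(\xi)-\E g(\Upsilon_M)$ equals $\sO(\delta/\sqrt L)$ plus the contribution on $G$ of the nonsingular merging terms of the first comparison. Their weights lie in $[2\eps,4\eps]$.

Let $Y=\sup_t\E_y|g(\Pi_t)|$. Step 1 applied to $|g|$, together with Lemmata \ref{l:cut} and \ref{l:var} and $\delta\le1$, gives
\begin{equation}\label{eq:Y}
\E[Y;G]\le C/C_1+o(1).
\end{equation}

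\emph{Negative brackets.} A move lowers $K_2$ only if $A$ or $A'$ lies in a family of size two. There are at most $2nK_2$ such pairs, and $K_2\le\mu+C_1\sqrt m+n|g|$. By (F1), \eqref{eq:Y} and Cauchy--Schwarz, the negative brackets contribute in absolute value at most
\[
\frac{C\delta}{C_1}\Big(\frac{m+C_1\sqrt m}n+C_1^{-1/2}+o(1)\Big).
\]

\emph{Positive brackets.} If $|g|\le1/2$, merging two singleton families raises $g$ by $1/(C_1\sqrt m)$. Work on $G'=G\cap\{T^*\le L^2\}$, at a time with $X_t>1/2$. Points 1 and 2 stay in $B$ back to $t$ with probability $1-\sO(1/L)$. The probability that either merges with anything, while in $B$ or active, before $\bar y$ has fallen to $\alpha^{3/4}$ is at most $Cn(\eps L^2+\alpha^{-3/4})=o(1)$. By that time, each has been exposed to a freezing intensity $\gamma/4-o(1)$. So with probability at least $c$, both points are in $B$ at time $t$ and are singletons of $\Pi_t$.

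Let $T'$ be the time that $X$ spends in $(1/2,1)$. By (F1) and Kac's moment formula, $\E T'\ge cL$ and $\E(T')^2\le CL^2$. Since $\PP[G']\to1$, the positive brackets contribute at least
\[
\frac{2\eps}{C_1\sqrt m}\binom n2\E[T'(c-2Y);G']\ge\frac\delta{C_1}\big(c-CC_1^{-1/2}-o(1)\big).
\]

Choose $C_1$ large and then $n_0$ large. For $n\ge n_0$ and large $\alpha$ we obtain, with a new constant $c$,
\begin{equation}\label{eq:lower}
\E g(\xi)-\E g(\Upsilon_M)\ge c\delta .
\end{equation}
For $n=2$, take $g=K_2$. No bracket in \eqref{eq:I} is then negative, and the same argument gives a difference of at least $c\eps L$. Monotonicity covers $2\le n<n_0$.

\subsection{Conclusion}
Steps 1--4 prove part 1.

For part 2, we use \cite[Lemma 5.1]{HP}. In the original time scale, it states that Poisson processes of rates $\rho X$ and $X/(1-X)$ have a point in $[0,T_0]$ with probabilities $\sO(1/(\alpha L))$ and $\sO(\alpha^{-2})$. (For $\theta\ge1$ we have $T_0=0$.) A union bound over lines and pairs gives
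\[
\tv(\xi_\ge,\xi\circ\mathcal C)\le C\Big(\frac n{\alpha L}+\frac{n^2}{\alpha^2}\Big)\le C\delta .
\]
This yields the upper bound. The lower bound follows by looking at the initial states.

In part 3, sufficiency follows from part 1. For necessity, suppose that $\tv(\xi,\Upsilon_j)\to0$ along a sequence on which $nL/\alpha^{2/3}$ is bounded away from zero. By decreasing $n$ we may assume that $\delta$ tends to a positive limit so small that $\tv(\xi,\Upsilon_M)\le1/4$. Construct all $\Upsilon_i$ from the same marks, so that $K_1(\Upsilon_i)$ is nondecreasing in $i$.

Let $M/2\le i\le2M$. On average, only $\sO(\eps n^2)$ points fail to have a line of their own in epoch $i+1$. Each point reaches the end of its line unmarked with probability at least $c$, and on average at most $C\log(2n)$ blocks are frozen by endings. So on average at least $cn$ points have their own line and are not singletons of $\Upsilon_i$. Hence
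\[
\E K_1(\Upsilon_{i+1})-\E K_1(\Upsilon_i)\ge crn/M .
\]
By Lemma \ref{l:var}, $K_1$ has mean absolute deviation $\sO(\sqrt n)$. Since $\tv(\Upsilon_j,\Upsilon_M)\le1/3$ eventually, it follows that $|j-M|\le CM/(r\sqrt n)$.

A new mark in epoch $i+1$ changes $K_2$ only if its line carries several points, or carries a point whose current block has size $2$ or $3$. By Lemma \ref{l:var}, there are $\sO(m)$ such lines on average. Thus
\[
\E|K_2(\Upsilon_j)-K_2(\Upsilon_M)|\le Crm|j-M|/M\le Cm/\sqrt n=o(\sqrt m).
\]
So \eqref{eq:lower} remains true with $\Upsilon_j$ in place of $\Upsilon_M$, up to $o(1)$. This contradicts $\tv(\xi,\Upsilon_j)\to0$. \qed

\section{Proof of Theorem \ref{T2}}\label{S:T2}
By monotonicity in $n$, it suffices to treat $n=\sO(L^4)$. By Theorem \ref{T1} we may then replace $\xi$ by $\Upsilon_M$.

Let $q=\lceil L^{20}\rceil$, and let $\overline\Upsilon_q$ be defined like $\Upsilon_q$, but with all $E_i=1$. Let $\mathcal T_p$ be the operation that keeps each point in its block with probability $p$, independently, and otherwise makes it a singleton.

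Except with probability $\sO(n^2/q)$, no sample line merges or ends above epoch $q$. Replacing the $E_i$ with $i>q$ by $1$ then costs $\sO(nr/\sqrt q)$. So, up to errors $\sO(L^{-6})$, the partitions $\Upsilon_M$ and $\Upsilon$ have the laws of $\mathcal T_{p^*}\Upsilon_q$ and $\mathcal T_p\overline\Upsilon_q$, where
\[
p^*=\exp\Big(-r\sum_{q<i\le M}\frac1{i+\theta}\Big),\qquad p=\exp\Big(-r\sum_{q<i\le2\alpha}\frac1{i+\theta}\Big).
\]
These probabilities satisfy
\begin{equation}\label{eq:p}
p=e^{-\gamma}+o(1),\qquad p^*/p=\kappa+\sO(\eps)=1+\tfrac{\pi^2}6r^2+\sO(r^4).
\end{equation}

Take $n=2$ first. By Jensen's inequality, the two points are at least as likely to share a block in $\Upsilon_q$ as in $\overline\Upsilon_q$. In the latter this probability is $1/(1+\theta)-o(1)$, since $r\log q\to0$. By \eqref{eq:p}, $\tv(\xi,\Upsilon)\ge cr^2$. Monotonicity extends this bound to all $n\ge2$.

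Next we show that $\tv(\Upsilon_q,\overline\Upsilon_q)\to0$. Given the shape of the sample forest and the $E_i$, the numbers of marks on the edges are independent Poisson variables. Write $r\ell_e$ and $r\bar\ell_e$ for their means in the two models. By the Hellinger bound, the squared total variation distance is at most $r\sum_e(\ell_e-\bar\ell_e)^2/\bar\ell_e$. An edge that begins in epoch $i$ contributes at most $r/i$ on average, and at most two edges begin in each epoch. The sum therefore has mean at most $2r(1+\log q)\to0$.

It remains to compare $\mathcal T_{p^*}\Upsilon_q$ with $\mathcal T_p\Upsilon_q$. Their distance is at most that between Binomial$(n,p^*)$ and Binomial$(n,p)$. The latter is $2\Phi(x)-1+o(1)$, where, by \eqref{eq:p},
\[
x=\frac{\sqrt n\,(p^*-p)}{2\sqrt{p(1-p)}}=\frac{\pi^2\gamma^2}{12\sqrt{e^\gamma-1}}\,\frac{\sqrt n}{L^2}+o(1).
\]

For the matching lower bound we may assume $n\asymp L^4$. Let $n'$ be the binomial number of retained points. By consistency, they form a copy of $\Upsilon_q$ with sample size $n'$. Let $\mu(k)$ be the mean number of singletons of $\Upsilon_q$ with sample size $k$. By Lemma \ref{l:var} and $r\log q\to0$, the copy has $\mu(n')+o(\sqrt n)$ singletons in probability.

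The difference $|\mu(k)-\mu(k-1)|$ is at most the probability that point $k$ lies in a block of size at most two. By the same lemma this is $o(1)$ for $k\asymp n$. Under both laws, $n'-np$ is of order $\sqrt n$ in probability. Hence the number of points in blocks of size at least two is
\[
n'-\mu(\lfloor np\rfloor)+o(\sqrt n)\qquad\text{in probability.}
\]
So the partition determines $n'$ up to $o(\sqrt n)$. By the central limit theorem, comparing this estimate of $n'$ with $n(p+p^*)/2$ separates the two laws by $2\Phi(x)-1-o(1)$. \qed

\end{document}
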